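\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbf{R}}
\begin{document}

\title{Airy Zeros and the Tracy--Widom Distribution for All $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every real $\beta>0$ the limiting distribution $F_\beta$ of the largest eigenvalue in the Gaussian $\beta$-ensemble is given by a quadrature from an explicit infinite system of first order ordinary differential equations. The relevant solution increases to the zeros of the Airy function, and we show that it is unique. For $\beta=2$ it yields a product formula for the Painlev\'e II transcendent. Two consequences hold for all $\beta$. The function $F_\beta^{1/\beta}$ increases with $\beta$, which gives Painlev\'e II bounds on the whole real line. Also, $F_\beta$ and its density both have convex logarithmic derivatives.
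\end{abstract}

\section{Introduction}

The Gaussian $\beta$-ensemble has eigenvalue density proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N e^{-\beta\lambda_i^2/4}.
\]
Write $F_{N,\beta}(t)$ for the probability that $\lambda_{\max}<t$, and $F_\beta(s)$ for the limit of $F_{N,\beta}(2\sqrt N+sN^{-1/6})$. Tracy and Widom~\cite{TW1,TW3} proved that
\begin{equation}\label{F2}
F_2(s)=\exp\Big(-\int_s^\infty(x-s)q(x)^2\,dx\Big),
\end{equation}
where $q''=sq+2q^3$ and $q(s)\sim\Ai(s)$ as $s\to\infty$. They expressed $F_1$ and $F_4$ through the same $q$~\cite{TW2}. Using the tridiagonal matrices of Dumitriu and Edelman~\cite{DE}, Ram\'\i rez, Rider and Vir\'ag~\cite{RRV} showed that the limit exists for all $\beta>0$ and described it by a random Schr\"odinger operator. Bloemendal and Vir\'ag~\cite{BV} then characterized it by a parabolic boundary value problem. For even $\beta$, Rumanov~\cite{Ru1,Ru2} found a system of $\beta/2$ Calogero--Painlev\'e particles behind that problem. After work on $\beta=6$ in~\cite{GIKM,IP}, Wang and Xu~\cite{WX} established a matrix Painlev\'e II formula for all even $\beta\ge6$. For arbitrary real $\beta$ the tail expansions are now known~\cite{Duan}, but we know of no earlier description of $F_\beta$ by ordinary differential equations.

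We give one here. Let $0>a_1>a_2>\cdots$ be the zeros of $\Ai$, so that $-a_k\sim(3\pi k/2)^{2/3}$. The equations are
\begin{equation}\label{system}
\frac{dz_k}{ds}=\beta\,(s-z_k)\,E_k(z),\qquad
E_k(z)=\sum_{j\ne k}\Big(\frac1{z_k-z_j}-\frac1{a_k-a_j}\Big),
\end{equation}
for $k=1,2,\dots$, and the formula is
\begin{equation}\label{Fbeta}
F_\beta(s)=\exp\Big(-\int_s^\infty\sum_{k=1}^\infty\frac{z_k'(x)}{x-z_k(x)}\,dx\Big).
\end{equation}
Section 2 derives these and ends with the precise statement, Theorem~\ref{main}. Section 3 contains the connection with Painlev\'e II and the inequalities. Apart from classical facts on special functions, what we take from the literature for general $\beta$ is the existence and continuity of the limit $F_\beta$, and its tails~\cite{RRV}:
\begin{equation}\label{tails}
\log F_\beta(-s)\sim-\frac{\beta}{24}s^3,\qquad
\log(1-F_\beta(s))\sim-\frac{2\beta}{3}s^{3/2}\qquad(s\to\infty).
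\end{equation}
In particular $0<F_\beta<1$.

\section{Distribution of Largest Eigenvalue, $\beta>0$}

\subsection{Representation by the Zeros of a Polynomial}

Fix $N$ and $\alpha\ge0$, and put $c=\alpha+1$. On $(0,\infty)^N$ let
\[
\rho_t(y)=\prod_{i<j}|y_i-y_j|^\beta\prod_i y_i^\alpha e^{\beta(ty_i/2-y_i^2/4)},
\]
and define
\[
Z(t)=\int\rho_t\,dy,\qquad W(x,t)=\int\prod_i(x+y_i)\,\rho_t\,dy .
\]
The substitution $\lambda_i=t-y_i$ shows that, up to constant factors,
\begin{equation}\label{FZ}
F_{N,\beta}(t)=e^{-\beta Nt^2/4}Z(t)\quad(\alpha=0),\qquad
F_{N+1,\beta}'(t)=e^{-\beta(N+1)t^2/4}Z(t)\quad(\alpha=\beta).
\end{equation}
So the parameter $\alpha$ lets us treat the distribution function and the density together. Denote the zeros of $W(\cdot,t)$ by $-\eta_1,\dots,-\eta_N$. Comparing $Z'$ with the coefficient of $x^{N-1}$ in $W$ gives
\begin{equation}\label{Zeta}
\frac{Z'}{Z}=\frac\beta2\sum_i\eta_i.
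\end{equation}

\subsubsection{First order equations for the zeros}

Put $\Pi=\prod_i(x+y_i)$. The function $y_i\rho_t\Pi/(x+y_i)$ is absolutely continuous in $y_i$ and vanishes at $y_i=0$ and $y_i=\infty$. Integrating its $y_i$-derivative and summing over $i$ gives
\[
\int\sum_i\frac{\Pi}{x+y_i}\Big(c+\beta\sum_{j\ne i}\frac{y_i}{y_i-y_j}+\frac\beta2\,y_i(t-y_i)\Big)\rho_t\,dy=0 .
\]
The sums are evaluated by
\begin{align*}
\sum_i\sum_{j\ne i}\frac{y_i}{(x+y_i)(y_i-y_j)}&=\frac{x\,\Pi_{xx}}{2\Pi},\\
\sum_i\frac{y_i(t-y_i)}{x+y_i}&=N(t+x)-x(t+x)\frac{\Pi_x}{\Pi}-\sum_iy_i .
\end{align*}
The last term produces $-W_t$. Hence
\begin{equation}\label{pde}
W_t=\frac\beta2\Big(xW_{xx}-x(t+x)W_x+N(t+x)W\Big)+cW_x .
\end{equation}
At a simple zero, $W_t=\dot\eta_iW_x$ and $W_{xx}=2S_iW_x$, where a dot means $d/dt$ and $S_i=\sum_{j\ne i}(\eta_j-\eta_i)^{-1}$. So while the zeros are simple,
\begin{equation}\label{eta}
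\dot\eta_i=c-\beta\eta_i\Phi_i,\qquad \Phi_i=S_i+\frac{\eta_i-t}{2}.
\end{equation}

Let $t=-\tau\to-\infty$ and substitute $y_i=v_i/\tau$. The monic polynomial with zeros $-\tau\eta_i$ is the mean of $\prod(x+v_i)$ for the weight
\[
\prod_{i<j}|v_i-v_j|^\beta\prod_i v_i^\alpha e^{-\beta(v_i/2+\theta v_i^2/4)},\qquad\theta=\tau^{-2}.
\]
Its coefficients are smooth in $\theta\ge0$. At $\theta=0$ the same integration by parts gives Laguerre's equation, and the polynomial is a multiple of $L_N^{(2c/\beta-1)}(-x)$. The zeros $\ell_1<\dots<\ell_N$ of $L_N^{(2c/\beta-1)}$ are positive and simple. Thus for large $\tau$ the $\eta_i$ are real and distinct, with an expansion
\begin{equation}\label{expansion}
\eta_i=\ell_i\tau^{-1}+m_i\tau^{-3}+O(\tau^{-5})
\end{equation}
that may be differentiated. The first two orders of (\ref{eta}) read
\[
\sum_{j\ne i}\frac1{\ell_j-\ell_i}+\frac12=\frac{c}{\beta\ell_i},\qquad
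\sum_{j\ne i}\frac{m_i-m_j}{(\ell_i-\ell_j)^2}+\frac{c\,m_i}{\beta\ell_i^2}=-\frac1\beta-\frac{\ell_i}2 .
\]
The linear system for $m$ is strictly diagonally dominant, so it has one solution. By the first relation, its left side equals $1/2$ when $m_i=\ell_i$, and equals $\ell_i-c/\beta-N+1$ when $m_i=\ell_i^2$. Therefore
\begin{equation}\label{m}
m_i=A\ell_i-\tfrac12\ell_i^2
\end{equation}
with $A$ independent of $i$.

The zeros remain real and simple for all $t$. They are bounded on bounded $t$-intervals, and real $\eta_i$ are positive because $W$ has positive coefficients. Since $\sum S_i=0$, equation (\ref{eta}) gives
\[
\frac d{dt}\log\prod_{i<j}(\eta_j-\eta_i)=\beta\sum_i\eta_iS_i\Big(S_i+\frac{\eta_i-t}2\Big)\ge-\frac\beta{16}\sum_i\eta_i(\eta_i-t)^2 .
\]
So no collision occurs in finite time, and $0<\eta_1<\dots<\eta_N$ on all of $\R$.

\subsubsection{Inequalities for the velocities}

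Put $u_i=\dot\eta_i$ and $\eta_0=u_0=0$. Let
\[
\sigma_k=\frac{u_k-u_{k-1}}{\eta_k-\eta_{k-1}}\qquad(1\le k\le N)
\]
be the slopes of the polygon with vertices $(\eta_k,u_k)$. Differentiation of (\ref{eta}) gives
\begin{equation}\label{u}
\dot u_i=-\frac{u_i(c-u_i)}{\eta_i}+\beta\eta_iL_i,\qquad
L_i=\sum_{j\ne i}\frac{u_j-u_i}{(\eta_j-\eta_i)^2}+\frac{1-u_i}2 .
\end{equation}
Here, as before, sums over $j$ start at $j=1$.

\begin{lemma}\label{vel}
For all real $t$:
\begin{itemize}
\item[\rm(i)] $\sigma_1>\dots>\sigma_N>0$ and $u_N<1$;
\item[\rm(ii)] $\dot u_i>0$ for $1\le i\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{expansion}) and (\ref{m}), with $\ell_0=0$,
\[
\sigma_k=\tau^{-1}+(2A-\ell_k-\ell_{k-1})\tau^{-3}+O(\tau^{-5}),\qquad
u_i\sim\ell_i\tau^{-2},\qquad \dot u_i\sim2\ell_i\tau^{-3}.
\]
So both statements hold near $t=-\infty$.

(i) Suppose that $t_*$ is the first time at which one of the inequalities becomes an equality. Up to that time $0\le u_j\le1$, so $w_i=1-u_i$ satisfies
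\[
\dot w_i=\frac{u_i(c-u_i)}{\eta_i}+\beta\eta_i\Big(\sum_{j\ne i}\frac{w_j-w_i}{(\eta_j-\eta_i)^2}-\frac{w_i}2\Big)\ge-Cw_i
\]
on bounded intervals. Hence $u_N(t_*)<1$.

It remains to exclude $\sigma_N=0$ and $\sigma_k=\sigma_{k+1}$. In the first case take the line through the last two vertices, and in the second the line through the vertices $k-1,k,k+1$. Write it as $u=p+b\eta$. At time $t_*$ the polygon is concave and nondecreasing, so
\[
e_j:=p+b\eta_j-u_j\ge0,\qquad b\ge0,\qquad 0\le p<1\le c .
\]
For a vertex $i\ge1$ on the line, substitute $u_j-u_i=b(\eta_j-\eta_i)-e_j$ in (\ref{u}), and use (\ref{eta}) to eliminate $S_i$. The result is $\dot u_i=H(\eta_i)$, where
\[
H(\eta)=pb-\frac{p(c-p)}\eta-\beta\sum_{j:\,e_j>0}\frac{e_j\,\eta}{(\eta-\eta_j)^2}+\frac\beta2\,\eta\,(1-p+bt-2b\eta).
\]
If the vertex $0$ is on the line then $p=0$, the second term is absent, and $\dot u_0=H(0)$ holds as well.

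Suppose that $\sigma_N=0$. Then $b=0$. The function $\eta/(\eta-\eta_j)^2$ decreases for $\eta>\eta_j$, so $H$ is strictly increasing on $[\eta_{N-1},\eta_N]$. This gives $\dot u_N>\dot u_{N-1}$, which is impossible at the first time that $u_N=u_{N-1}$. So $\sigma_N(t_*)>0$.

Suppose that $\sigma_k=\sigma_{k+1}$. Now $b>0$. Since
\[
\frac{d^2}{d\eta^2}\frac{\eta}{(\eta-\eta_j)^2}=\frac{2\eta+4\eta_j}{(\eta-\eta_j)^4}>0,
\]
$H$ is strictly concave on $[\eta_{k-1},\eta_{k+1}]$. We have
\[
\dot\sigma_k=\frac{H(\eta_k)-H(\eta_{k-1})}{\eta_k-\eta_{k-1}}-b^2,
\]
and likewise for $k+1$. So $\dot\sigma_k>\dot\sigma_{k+1}$, which is again impossible.

(ii) Suppose that at a first time some $\dot u_i=0$, with all $\dot u_j\ge0$. By (\ref{u}), $\beta L_i=u_i(c-u_i)/\eta_i^2>0$ at that time. Put $\sigma_{ij}=(u_j-u_i)/(\eta_j-\eta_i)>0$. Differentiating (\ref{u}) and discarding the terms that contain $\dot u_j\ge0$, we get
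\[
\ddot u_i\ge2\beta u_iL_i-2\beta\eta_i\sum_{j\ne i}\frac{\sigma_{ij}^2}{\eta_j-\eta_i}.
\]
By (i), $\sigma_{ij}\ge\sigma_i$ for $j<i$ and $\sigma_{ij}\le\sigma_i$ for $j>i$. Also $\sigma_i\le u_i/\eta_i$. Hence
\[
\sum_{j\ne i}\frac{\sigma_{ij}^2}{\eta_j-\eta_i}\le\sigma_i\sum_{j\ne i}\frac{\sigma_{ij}}{\eta_j-\eta_i}<\sigma_iL_i\le\frac{u_i}{\eta_i}L_i .
\]
Thus $\ddot u_i>0$, a contradiction.
\end{proof}

\subsubsection{Formula for $F_{N,\beta}$}

Take $\alpha=0$ and put $x_k(t)=t-\eta_k(t)$. These are the zeros of the conditional mean
\[
\mathbf E\Big[\prod_j(x-\lambda_j)\,\Big|\,\lambda_{\max}<t\Big].
\]
As $t\to\infty$ this polynomial tends to the unconditional mean, which is the monic Hermite polynomial $He_N$ (see~\cite{DE}). Equation (\ref{eta}) and Lemma~\ref{vel} become
\begin{equation}\label{finite}
\dot x_k=\beta(t-x_k)\Big(\sum_{j\ne k}\frac1{x_k-x_j}-\frac{x_k}2\Big),\qquad
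1>\dot x_1>\dots>\dot x_N>0,\qquad \ddot x_k<0 .
\end{equation}
From (\ref{FZ}), (\ref{Zeta}) and (\ref{finite}),
\begin{equation}\label{FN}
\frac d{dt}\log F_{N,\beta}(t)=-\frac\beta2\sum_kx_k=\sum_k\frac{\dot x_k}{t-x_k}.
\end{equation}

\subsection{Edge Scaling Limit}

Put $n=N+\frac12$. Replacing $N$ by $n$ in the scaling does not change the limit $F_\beta$. Write
\[
t=2\sqrt n+n^{-1/6}s,\qquad x_k(t)=2\sqrt n+n^{-1/6}z_k^N(s),
\]
and let $h_1>\dots>h_N$ be the zeros of $He_N$ in the same scale. We use two facts about them:
\begin{equation}\label{herm}
3a_{k+1}\le h_k\le a_k\quad(1\le k\le N),\qquad \lim_{N\to\infty}h_k=a_k .
\end{equation}
The limit is classical~\cite[\S6.32]{Sz}. The bounds follow from Sturm's comparison theorem. In the scaled variable $\zeta$ the Hermite function satisfies $v''=(\zeta+\zeta^2/4n^{2/3})v$ and decays at $+\infty$. The coefficient is at least $\zeta$, which gives $h_k\le a_k$. It is at most $\zeta/2$ on $[-2n^{2/3},0]$, which gives $h_k\ge2^{1/3}a_{k+1}$ if $2^{1/3}a_{k+1}$ lies in that interval. If it does not, then $h_k>-4n^{2/3}>2^{4/3}a_{k+1}$.

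Let $\delta_k(s)=h_k-z_k^N(s)=\int_s^\infty(z_k^N)'$. By (\ref{finite}),
\[
\delta_1>\delta_2>\dots>\delta_N>0,
\]
and each $\delta_k$ decreases in $s$. The bracket in (\ref{finite}) vanishes at the zeros of $He_N$. Subtracting that relation, we obtain $(z_k^N)'=\beta(s-z_k^N)E_k^N$, where
\begin{align}
E_k^N&=\sum_{j\ne k}\Big(\frac1{z_k^N-z_j^N}-\frac1{h_k-h_j}\Big)+\frac{\delta_k}{2n^{1/3}}\notag\\
&=\sum_{j\ne k}\frac{\delta_k-\delta_j}{(z_k^N-z_j^N)(h_k-h_j)}+\frac{\delta_k}{2n^{1/3}}.\label{EN}
\end{align}
Each $E_k^N$ is positive. Let $F^N(s)=F_{N,\beta}(t)$ and $R_N=(\log F^N)'$. Then (\ref{FN}) reads
\begin{equation}\label{RN}
r:=\frac{R_N}\beta=\sum_kE_k^N=\frac1{2n^{1/3}}\sum_k\delta_k .
\end{equation}
So $R_N$ decreases, and $R_N(s)\le|\log F^N(s-1)|$. Since $F_\beta>0$, the quantity $r$ is bounded uniformly in $N$ on each half-line $s\ge s_0$.

Sum (\ref{EN}) over the first $k$ indices. The terms with both indices at most $k$ cancel, and we find
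\begin{equation}\label{flux}
\sum_{i\le k<j}\frac{\delta_i-\delta_j}{(z_i^N-z_j^N)(h_i-h_j)}\le\sum_{i\le k}E_i^N\le r .
\end{equation}
Every term on the left is positive. The term $i=k$, $j=k+1$ keeps neighbors apart:
\begin{equation}\label{gap}
\frac1{z_k^N-z_{k+1}^N}\le\frac1{h_k-h_{k+1}}+r .
\end{equation}

Next, if $3k\le N$, keep the $k^2$ terms with $i\le k$ and $2k<j\le3k$. For these, $\delta_i-\delta_j\ge\delta_k-\delta_{2k}$, and by (\ref{herm})
\[
z_i^N-z_j^N\le h_i-h_j\le Ck^{2/3}.
\]
Hence $\delta_k-\delta_{2k}\le Crk^{-2/3}$. If $3k>N$, then (\ref{RN}) gives $\delta_k\le2rn^{1/3}/k\le Crk^{-2/3}$. Adding these estimates along $k,2k,4k,\dots$, we conclude that
\begin{equation}\label{delta}
0<\delta_k(s)\le\frac C\beta\,|\log F^N(s-1)|\;k^{-2/3}\qquad(1\le k\le N),
\end{equation}
with an absolute constant $C$. Finally, $z_k^N$ is concave, so $(z_k^N)'(s)\le\delta_k(s-1)$. When $a_k<s$ this gives
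\begin{equation}\label{Ebound}
0<\beta E_k^N(s)\le\frac{\delta_k(s-1)}{s-a_k}.
\end{equation}
The right side is $O(k^{-4/3})$ as $k\to\infty$, uniformly in $N$ and locally uniformly in $s$.

\subsection{Representation for $F_\beta$}

Call a solution $z_1>z_2>\cdots$ of (\ref{system}) on $\R$ \emph{admissible} if
\begin{itemize}
\item[(a)] $z_1(s)<s$ for all $s$;
\item[(b)] each $z_k$ is nondecreasing, and $z_k(s)\to a_k$ as $s\to\infty$;
\item[(c)] for each $s$, $z_k(s)-a_k\to0$ as $k\to\infty$.
\end{itemize}
By (c) the terms of $E_k(z)$ are $O(j^{-4/3})$, so the series converges absolutely. Nothing is assumed about growth as $s\to-\infty$.

\subsubsection{Existence}

The $z_k^N$ are locally bounded and have derivatives in $(0,1)$. So along a subsequence each $z_k^N$ converges locally uniformly to a nondecreasing concave function $z_k\le s$. By (\ref{gap}) the limits are distinct. By (\ref{delta}),
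\begin{equation}\label{deltalim}
0\le a_k-z_k(s)\le\frac C\beta\,|\log F_\beta(s-1)|\;k^{-2/3},
\end{equation}
which gives (b) and (c).

For fixed $k$ and large $j$, the $j$th term of (\ref{EN}) lies between $0$ and
\[
\frac{\delta_1}{(h_k-\delta_1-a_j)(h_k-a_j)}=O(j^{-4/3}).
\]
Hence $E_k^N\to E_k(z)$ locally uniformly, and $z$ is a $C^1$ solution of (\ref{system}). The nonnegative function $s-z_1(s)$ would have derivative $1$ at a zero, so it has no zeros. This gives (a).

By (\ref{RN}) and (\ref{Ebound}), locally uniformly,
\begin{equation}\label{R}
R_N(s)\to R_\beta(s):=\beta\sum_kE_k(z(s))=\sum_k\frac{z_k'(s)}{s-z_k(s)} .
\end{equation}
Thus $R_\beta$ is continuous and equals $(\log F_\beta)'$. Integration gives (\ref{Fbeta}).

\subsubsection{An inequality for $E_k$}

Uniqueness will follow from a comparison with a deformed solution. Let $z$ be admissible. Then $E_k(z)\ge0$ and $z_k\le a_k<0$. For $\varepsilon>0$, $X>0$ and $0<B\le X^2/2$, put
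\begin{equation}\label{barrier}
y_k=z_k-\varepsilon-B\varphi_k,\qquad\varphi_k=\frac1{X-z_k}.
\end{equation}
We have $y_k-y_j=(z_k-z_j)(1-B\varphi_k\varphi_j)$, so the $y_k$ are ordered like the $z_k$. We claim that
\begin{equation}\label{gain}
E_k(y)\ge E_k(z)+B\varphi_k^2\sqrt{X/2}.
\end{equation}

Put $\xi=X-B\varphi_k$, so that $X/2\le\xi\le X$. Partial fractions give
\[
E_k(y)-E_k(z)=\frac{B\varphi_k}{\xi-z_k}\sum_{j\ne k}\Big(\frac1{z_k-z_j}-\frac1{\xi-z_j}\Big).
\]
Because $E_k(z)\ge0$ and $z_j\le a_j$, the sum is at least
\[
\sum_{j\ne k}\Big(\frac1{a_k-a_j}-\frac1{\xi-a_j}\Big)=-\frac{\Ai'(\xi)}{\Ai(\xi)}+\frac1{\xi-a_k}.
\]
The equality comes from the Hadamard product for $\Ai$ and from $\Ai''(a_k)=0$. The function $g=-\Ai'/\Ai$ is positive on $[0,\infty)$ and satisfies
\[
g^2-\xi=g'=\sum_j(\xi-a_j)^{-2}>0 .
\]
So the sum is at least $\sqrt\xi$. Since $1/(\xi-z_k)\ge\varphi_k$, this proves (\ref{gain}).

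\subsubsection{Uniqueness}

Let $z$ and $\tilde z$ be admissible. Fix $s_1\in\R$ and $0<\varepsilon<1$. Take $T\ge2|s_1|+2$ so large that $120/(\beta\sqrt T)\le1$. On $[-T,s_1]$ we define $y$ by (\ref{barrier}), with continuous $X(s)$ and $B(s)$ chosen in two stages.
\begin{enumerate}
\item Start from $X(-T)=X_0>T$, and let $X'=-\beta X^{3/2}/60$ and $B=X^2/2$ until $X=T$. Since $(X^{-1/2})'=\beta/120$, this takes time less than $1$, whatever $X_0$ is.
\item Afterwards keep $X=T$, and let $B'=-\beta\varepsilon B/(3\sqrt T)$.
\end{enumerate}
In both stages $|s|\le X$, and
\begin{equation}\label{rate}
\beta(s-y_k)\,\varphi_k\sqrt{X/2}>-B'/B\qquad\text{for all }k .
\end{equation}
To check this, put $\eta=s-z_k>0$. Then $\varphi_k\ge1/(2X+\eta)$ and $s-y_k=\eta+\varepsilon+B\varphi_k$. In the first stage $(s-y_k)\varphi_k$ is at least $1/3$ if $\eta\ge X$, and at least $B\varphi_k^2\ge1/18$ if $\eta\le X$. There $-B'/B=\beta\sqrt X/30$, and $18\sqrt2<30$. In the second stage
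\[
(s-y_k)\varphi_k\ge\frac{\eta+\varepsilon}{2T+\eta}\ge\frac{\varepsilon}{2T},
\]
and $2\sqrt2<3$. This proves (\ref{rate}).

By (b) and (c) there is a $K$, independent of $X_0$, such that
\[
\tilde z_k(s)>a_k-\varepsilon>y_k(s)\qquad(k>K,\ -T\le s\le s_1).
\]
For $k\le K$ we have $y_k(-T)\to-\infty$ as $X_0\to\infty$. So we can choose $X_0$ such that $\tilde z_k(-T)>y_k(-T)$ for every $k$.

Suppose there is a first $s\le s_1$ at which $\tilde z_k=y_k$ for some $k$. At that time $\tilde z_j\ge y_j$ for all $j$, and hence $E_k(\tilde z)\ge E_k(y)$ term by term. Also $s-y_k\ge s-z_k>0$ and $E_k(z)\ge0$. So (\ref{gain}) and (\ref{rate}) give, for left derivatives,
\[
\tilde z_k'\ge z_k'+\beta(s-y_k)B\varphi_k^2\sqrt{X/2}>z_k'-B'\varphi_k\ge y_k' .
\]
The last step uses $\varphi_k'=\varphi_k^2(z_k'-X')\ge0$. This is impossible at a first contact. Therefore $\tilde z_k(s_1)>y_k(s_1)$.

The second stage lasts at least $T/2$, so
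\[
\tilde z_k(s_1)>z_k(s_1)-\varepsilon-\frac T2\,e^{-\beta\varepsilon\sqrt T/6}.
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ gives $\tilde z\ge z$. By symmetry $\tilde z=z$. In particular the limits in \S2.3.1 hold along the full sequence $N\to\infty$.

We have now proved the following.

\begin{theorem}\label{main}
For every $\beta>0$ the system {\rm(\ref{system})} has exactly one admissible solution, and $F_\beta$ is given in terms of it by {\rm(\ref{Fbeta})}. Each $z_k$ is concave and satisfies {\rm(\ref{deltalim})}. The series in {\rm(\ref{Fbeta})} has nonnegative terms and converges locally uniformly.
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item Formulas (\ref{finite}) and (\ref{FN}) are an exact version of Theorem~\ref{main} for every $N$.

\item Linear equations like (\ref{pde}) are known. Written out for the coefficients, (\ref{pde}) is a confluent form of the differential system for Selberg correlation integrals~\cite{FR}. It also belongs to the family of quantum Painlev\'e equations studied in~\cite{Na}. Passing from a linear evolution equation to the motion of the zeros is Calogero's method~\cite{Ca}, and the equilibrium relations for Hermite and Laguerre zeros are due to Stieltjes. What is added here is Lemma~\ref{vel}, the edge limit that it makes possible, and the uniqueness theorem.

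\item The Calogero--Painlev\'e systems of~\cite{Ru1,IP,WX} are of second order and have $\beta/2$ particles, so they require $\beta$ to be even. In (\ref{system}), $\beta$ is only a rate constant. The price is that there are infinitely many particles. We do not claim a reduction to finitely many equations for general $\beta$.

\item Nikeghbali~\cite{Ni} proves monotone motion, for all $\beta$, of a different family of zeros, those of the generating function of the number of eigenvalues above $s$.
\end{enumerate}

\section{Painlev\'e II and Inequalities for $F_\beta$}

\subsection{The Unitary Ensemble}

Let $K$ be the operator with the Airy kernel on $(s,\infty)$. The proof of (\ref{F2}) in~\cite{TW3} is built on the function $Q(x;s)=((I-K)^{-1}\Ai)(x)$, whose value at $x=s$ is $q(s)$. For $\beta=2$ the solution in Theorem~\ref{main} determines this function:
\begin{equation}\label{Q}
Q(x;s)=\Ai(x)\prod_k\frac{x-z_k(s)}{x-a_k},\qquad
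q(s)=\Ai(s)\prod_k\frac{s-z_k(s)}{s-a_k}.
\end{equation}

To see this, let $\phi_0,\phi_1,\dots$ be the orthonormal Hermite functions for the weight $e^{-x^2/2}$. Let $K_N$ be the projection onto the first $N$ of them, and let $\chi$ be the indicator of $(t,\infty)$. The function $Q_N=(I-K_N\chi)^{-1}\phi_N$ satisfies $Q_N=\phi_N+K_N\chi Q_N$. So $Q_N-\phi_N$ is a combination of $\phi_0,\dots,\phi_{N-1}$, and $K_N(1-\chi)Q_N=0$. Thus $e^{x^2/4}Q_N$ is the $N$th orthogonal polynomial for the weight restricted to $(-\infty,t)$. By Heine's formula its zeros are the $x_k(t)$. In the scaled variable, therefore,
\[
Q_N(x)=\phi_N(x)\prod_{k\le N}\frac{x-z_k^N(s)}{x-h_k}.
\]
The Plancherel--Rotach asymptotics, with their uniform exponential bounds on $[s,\infty)$, give $\phi_N\to\Ai$ after normalization. They also give $K_N\to K$, both as kernels and in Hilbert--Schmidt norm. Hence $Q_N\to Q$. The products converge by (\ref{herm}) and (\ref{delta}), and (\ref{Q}) follows.

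So (\ref{system}) extends to all $\beta$ the motion of the zeros of $Q$. For $\beta=2$ the series in (\ref{Fbeta}) sums to $\int_x^\infty q^2$.

\subsection{Dependence on $\beta$}

Take $\alpha=0$ and $\beta<\tilde\beta$, and mark with a tilde the quantities that belong to $\tilde\beta$. The zeros of $L_N^{(\nu)}$ increase strictly with $\nu$~\cite[\S6.21]{Sz}. By (\ref{expansion}), $\eta_i>\tilde\eta_i$ for all $i$ when $t$ is near $-\infty$.

Suppose that $\eta_i=\tilde\eta_i$ at a first time. Then $\eta_j\ge\tilde\eta_j$ for all $j$, so $\Phi_i\le\tilde\Phi_i$. By Lemma~\ref{vel}, $\Phi_i>0$. Therefore
\[
\frac{d}{dt}(\eta_i-\tilde\eta_i)=\eta_i(\tilde\beta\tilde\Phi_i-\beta\Phi_i)>0,
\]
which is impossible. So $x_i<\tilde x_i$ for all $t$. By (\ref{FN}), $\beta^{-1}(\log F_{N,\beta})'$ decreases with $\beta$. Passing to the limit by (\ref{R}) gives the next result.

\begin{theorem}\label{mono}
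For each real $s$, every $z_k(s)$ is nondecreasing in $\beta$, and $\beta^{-1}(\log F_\beta)'(s)$ is nonincreasing in $\beta$. Consequently $F_\beta(s)^{1/\beta}$ is nondecreasing in $\beta$.
\end{theorem}

In the present normalization the formulas of~\cite{TW2} are
\[
F_1(s)^2=F_2(s)\,e^{-\mu(s)},\qquad
F_4(2^{-2/3}s)^2=F_2(s)\cosh^2\frac{\mu(s)}2,
\]
where $\mu(s)=\int_s^\infty q$. Theorem~\ref{mono} therefore bounds $F_\beta$ by Painlev\'e II expressions at every real $s$:
\begin{align*}
F_2(s)^{\beta/2}e^{-\beta\mu(s)/2}\le F_\beta(s)&\le F_2(s)^{\beta/2}&&(1\le\beta\le2),\\
F_2(s)^{\beta/2}\le F_\beta(s)&\le F_4(s)^{\beta/4}&&(2\le\beta\le4).
\end{align*}
For $\beta<1$ we have $F_\beta\le F_1^\beta$, and for $\beta>4$ we have $F_\beta\ge F_4^{\beta/4}$. By (\ref{tails}), all these bounds have the exact leading exponent $-\beta|s|^3/24$ as $s\to-\infty$.

\subsection{Convexity of the Logarithmic Derivatives}

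By (\ref{FZ}), (\ref{Zeta}) and Lemma~\ref{vel},
\begin{align*}
(\log F_{N,\beta})''&=\frac\beta2\Big(\sum u_i-N\Big)<0,&
(\log F_{N,\beta})'''&=\frac\beta2\sum\dot u_i>0&&(\alpha=0),\\
(\log F_{N+1,\beta}')''&=\frac\beta2\Big(\sum u_i-N-1\Big)<0,&
(\log F_{N+1,\beta}')'''&=\frac\beta2\sum\dot u_i>0&&(\alpha=\beta).
\end{align*}
From the first line and (\ref{R}), $R_\beta$ is nonincreasing and convex. It is positive because $F_\beta<1$.

The scaled densities $F^NR_N$ converge locally uniformly to $f_\beta=F_\beta R_\beta>0$. Their logarithms are concave, so their logarithmic derivatives are locally bounded uniformly in $N$. These derivatives are also convex, so a subsequence converges locally uniformly. The limit is $(\log f_\beta)'$, which is therefore nonincreasing and convex.

In particular $R_\beta=f_\beta/F_\beta$ is $C^1$. It is positive, convex and tends to $0$ at $+\infty$. So $-R_\beta'$ is positive and nonincreasing, and we write it as $q_\beta^2$. This proves the following.

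\begin{theorem}\label{convex}
For every $\beta>0$ the functions $(\log F_\beta)'$ and $(\log f_\beta)'$ are nonincreasing and convex on $\R$, and the same holds for the largest eigenvalue at every finite $N$. In particular
\[
F_\beta(s)=\exp\Big(-\int_s^\infty(x-s)\,q_\beta(x)^2\,dx\Big)
\]
with $q_\beta$ continuous, positive and nonincreasing, and $q_2=q$.
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item The word ``nonincreasing'' for $(\log f_\beta)'$ in Theorem~\ref{convex} is the log-concavity theorem of Baslingker, Krishnapur and Madiman~\cite{BKM}, which we have reproved. The convexity statements go one derivative further. For $N=1$, the convexity of $(\log F_{N,\beta})'$ is Sampford's inequality for Mills' ratio~\cite{Sa}.

\item Theorem~\ref{convex} implies that for every $\beta$ the law $F_\beta$ satisfies
\[
\text{mode}<\text{median}<\text{mean}
\]
and has positive skewness, as the table in~\cite{TW3} shows for $\beta=1,2,4$. We use a sign change argument of the kind in~\cite{vZ}. For any $m$, the function $\log f_\beta(m+x)-\log f_\beta(m-x)$ is convex on $x\ge0$ and vanishes at $0$. So $D(x)=f_\beta(m+x)-f_\beta(m-x)$ is $\le0$ up to some point $x_0$ and positive after it. By (\ref{tails}), $x_0$ is finite.

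If $m$ is a mode, then $D\ge0$, so $F_\beta(m)<1/2$. If $m$ is the median, then $\int_0^\infty D=0$, so $\int_0^\infty xD=\int_0^\infty(x-x_0)D>0$. If $m$ is the mean, then $\int_0^\infty xD=0$, so $\int_0^\infty x^3D=\int_0^\infty x(x^2-x_0^2)D>0$.

\item Pedreira~\cite{Pe} and Baslingker~\cite{Ba} compare Tracy--Widom variables for different $\beta$ in stochastic order, after multiplying them by powers of $\beta$. Theorem~\ref{mono} is of a different kind: it compares logarithmic derivatives at the same point $s$.
\end{enumerate}

\end{document}
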